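# The operator orthogonality relations as a trace identity

Claude

*Autonomous unpublished manuscript*

## A short proof of Halvdansson's integrability theorem

**Abstract.** Quantum harmonic analysis on a locally compact group rests on one theorem: the convolution of a trace-class operator with an admissible operator is integrable, and its integral is a product of two traces. We give a short proof. For a rank-one first factor, the convolution is the diagonal of an explicit trace-class operator on $L^2(G)$, and both assertions follow at once. We also prove the Duflo–Moore orthogonality relations, so only textbook facts are assumed. An example shows that the termwise expansion in the original proof can be undefined.

## 1. The theorem

Let $G$ be a locally compact group with right Haar measure $dx$, and write $L^p=L^p(G,dx)$. Let $\sigma$ be a strongly continuous irreducible unitary representation of $G$ on a complex Hilbert space $\mathcal H$. No countability assumptions are made. Inner products are linear in the first variable, and $(\xi\otimes\eta)u=\langle u,\eta\rangle\xi$. The trace class is $\mathcal S^1$, with norm $\|\cdot\|_1$.

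For $\xi,u\in\mathcal H$, $T\in\mathcal S^1$ and $A\in B(\mathcal H)$, put
$$
(W_\xi u)(x)=\langle u,\sigma(x)\xi\rangle,\qquad (T\star A)(x)=\operatorname{tr}\big(T\sigma(x)^*A\sigma(x)\big).
$$
We assume that $\sigma$ is *square integrable*: $W_\xi u\in L^2$ for some nonzero $\xi$ and $u$. The following classical result defines the operator that appears in the theorem. We prove it in Section 3.

**Proposition 1 (Duflo–Moore [5]).** *There is a unique positive self-adjoint operator $C$ on $\mathcal H$ such that, for every unit vector $\xi$, we have $W_\xi u\in L^2$ exactly when $u\in\operatorname{dom}C$, and then $\|W_\xi u\|_{L^2}=\|Cu\|$. It is injective, and there are bounded operators $U_\xi:\mathcal H\to L^2$ with*
$$
W_\xi=U_\xi C\ \text{ on }\operatorname{dom}C,\qquad U_\xi^*U_\eta=\langle\xi,\eta\rangle I\qquad(\xi,\eta\in\mathcal H).\tag{1}
$$

**Theorem 2 ([8, Theorem 4.2 and Corollary 4.4]).** *Let $A\in B(\mathcal H)$ and $S\in\mathcal S^1$ satisfy*
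$$
\langle ACu,Cv\rangle=\langle Su,v\rangle\qquad(u,v\in\operatorname{dom}C).\tag{2}
$$
*Then for every $T\in\mathcal S^1$ the function $T\star A$ is integrable, and*
$$
\|T\star A\|_{L^1}\le\|T\|_1\|S\|_1,\qquad \int_G (T\star A)(x)\,dx=\operatorname{tr}(T)\operatorname{tr}(S).
$$

This is Halvdansson's theorem at full strength. In his notation $C=\mathcal D^{-1}$. Since $C$ is self-adjoint, (2) says that $ACu\in\operatorname{dom}C$ and $CACu=Su$ for every $u\in\operatorname{dom}C$. That is the hypothesis of his Corollary 4.4: $A$ is *admissible*, with $\mathcal D^{-1}A\mathcal D^{-1}=S$. Substituting $w=Cu$ gives the equivalent statement that $\mathcal DS\mathcal Dw$ is defined and equals $Aw$ for every $w\in\operatorname{dom}\mathcal D$. That is the hypothesis "$\mathcal DS\mathcal D\in B(\mathcal H)$" of his Theorem 4.2.

We regard this as the main theorem of [8] because the theory of admissibility, the $L^p$ estimates, the Berezin–Lieb inequalities and the Tauberian theorem there depend on it. The eigenvalue asymptotics claimed in [8, Theorem 5.14] have been disproved by Schroth [10].

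### Previous proofs

Werner [11] proved the theorem for the phase space $\mathbb R^{2d}$. For unimodular groups $C$ is a scalar, and one can simply expand both operators in rank-one terms. The difficulty is that in general both $C$ and $C^{-1}$ are unbounded.

* **Halvdansson [8]** quotes the Duflo–Moore theorem and applies $\mathcal D$ to the singular vectors of $S$. This step has a gap, since those vectors need not lie in $\operatorname{dom}\mathcal D$ (Section 5).
* **Berge, Berge, Luef and Skrettingland [1]** introduced admissible operators and proved the theorem for the affine group. **Schroth [10, §4.1]**, who reports being unable to follow the proof in [8], adapted their argument to σ-compact groups in 2026. This is the simplest complete proof I know of. It treats $T=\xi\otimes\eta$ with $\xi,\eta\in\operatorname{dom}\mathcal D$ by commuting $\mathcal D$ past $\sigma(x)$, expanding $S$, and substituting $x\mapsto x^{-1}$. A second step approximates arbitrary $\xi,\eta$, and a third expands $T$.
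* **Enstad and Wendt [6]** prove a version for ergodic actions on semifinite von Neumann algebras, using normal weights and the noncommutative Radon–Nikodym theorem.

### What is new

The new contribution is the proof of Theorem 2 through the single identity
$$
\boxed{\ \int_G f(x)\,\langle A\sigma(x)\xi,\sigma(x)\eta\rangle\,dx=\operatorname{tr}\big(f\,U_\eta SU_\xi^*\big)\ }\tag{3}
$$
for all $\xi,\eta\in\mathcal H$ and all bounded Borel functions $f$ of compact support. Here and below, bounded functions act on $L^2$ by multiplication. To my knowledge, neither this argument nor the example in Section 5 has appeared before.

The guiding idea is Mercer's principle that the trace of an integral operator is the integral of its diagonal (see [2]), although we use no theorem of that kind. Related wavelet isometries are used for covariant observables in [4]. Section 3 condenses the classical closed-operator proof of the orthogonality relations (compare [3, 5, 7]), using von Neumann's device of projecting onto a graph. I claim no novelty for that section.

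### Facts assumed

Besides basic properties of Haar measure and of trace-class and Hilbert–Schmidt operators, we use two textbook facts, both only in Section 3.

* **Schur's lemma.** A bounded operator commuting with every $\sigma(x)$ is a scalar.
* **The modulus of a closed operator** [9, §VI.2]. If $W$ is a closed, densely defined operator between Hilbert spaces, then $|W|=(W^*W)^{1/2}$ is the unique positive self-adjoint operator with $\operatorname{dom}|W|=\operatorname{dom}W$ and $\||W|u\|=\|Wu\|$ on that domain.

## 2. Proof of Theorem 2

**The identity (3).** Let $f$ vanish outside a compact set $K$, and let $(e_j)$ be an orthonormal basis of $\mathcal H$. The operator $R_\xi=1_KW_\xi:\mathcal H\to L^2$ is everywhere defined and bounded. It is Hilbert–Schmidt, because Parseval's identity gives
$$
\sum_j\|R_\xi e_j\|^2=\int_K\|\sigma(x)\xi\|^2\,dx<\infty .
$$
(Only countably many $j$ contribute, since $\sigma(K)\xi$ is compact and hence separable.)

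By (1), $R_\xi=1_KU_\xi C$ on $\operatorname{dom}C$. Therefore
$$
\langle Cu,\,U_\xi^*1_Kg\rangle=\langle u,\,R_\xi^*g\rangle\qquad(u\in\operatorname{dom}C,\ g\in L^2).
$$
Since $C$ is self-adjoint, $U_\xi^*1_K$ maps all of $L^2$ into $\operatorname{dom}C$, and $R_\xi^*=CU_\xi^*1_K$. The same holds for $\eta$. We may thus take $u=U_\xi^*1_Kg$ and $v=U_\eta^*1_Kh$ in (2), for arbitrary $g,h\in L^2$. This gives
$$
R_\eta AR_\xi^*=1_K\,U_\eta SU_\xi^*\,1_K .
$$
Multiply by $f$ and take the trace. By cyclicity and Parseval's identity,
$$
\begin{aligned}
\operatorname{tr}(fU_\eta SU_\xi^*)=\operatorname{tr}(R_\xi^*fR_\eta A)
&=\sum_j\int_K f(x)\,\langle Ae_j,\sigma(x)\eta\rangle\langle\sigma(x)\xi,e_j\rangle\,dx\\
&=\int_K f(x)\,\langle A\sigma(x)\xi,\sigma(x)\eta\rangle\,dx .
\end{aligned}
$$
The sum and integral commute because, by Cauchy–Schwarz, the absolute values of the integrands sum to at most $\|f\|_\infty\|A\|\|\xi\|\|\eta\|$. This proves (3).

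**Conclusion.** For $T=\xi\otimes\eta$, the convolution $T\star A$ is the continuous function $Q(x)=\langle A\sigma(x)\xi,\sigma(x)\eta\rangle$. Taking $f=1_K\,\overline{\operatorname{sgn}Q}$ in (3) and using (1), we get
$$
\int_G|Q|=\sup_K\int_K|Q|\le\|U_\eta SU_\xi^*\|_1\le\|\xi\|\|\eta\|\|S\|_1 .
$$
Now take $f=1_K$ and let $K$ increase through the compact subsets of $G$. The projections $1_K$ tend strongly to $I$, so
$$
\int_GQ=\operatorname{tr}(U_\eta SU_\xi^*)=\operatorname{tr}(SU_\xi^*U_\eta)=\langle\xi,\eta\rangle\operatorname{tr}(S).
$$

A general $T\in\mathcal S^1$ has the form $\sum_nt_n\,\xi_n\otimes\eta_n$, with unit vectors $\xi_n,\eta_n$, with $t_n\ge0$, and with $\sum_nt_n=\|T\|_1$. Since $A$ is bounded, $T\star A=\sum_nt_n\,(\xi_n\otimes\eta_n)\star A$ pointwise. By the rank-one bound, this series converges absolutely in $L^1$. Summing the last two displays proves the theorem. ∎

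## 3. Proof of Proposition 1

If $\xi_n\to\xi$ and $u_n\to u$, then $W_{\xi_n}u_n\to W_\xi u$ pointwise. Any $L^2$ limit of this sequence therefore equals $W_\xi u$ almost everywhere. This shows that both graphs used below are closed.

**The norm $\|W_\xi u\|_{L^2}\in[0,\infty]$ is the same for all unit vectors $\xi$.** Fix $u$. The closed subspace
$$
\Gamma=\{(\xi,F)\in\mathcal H\oplus L^2:\ F=\overline{W_\xi u}\ \text{ a.e.}\}
$$
is invariant under the unitary representation $(\xi,F)\mapsto(\sigma(y)\xi,F(\,\cdot\,y))$ of $G$. Hence the orthogonal projection $P$ onto $\Gamma$ commutes with this representation. By Schur's lemma, the compression of $P$ to $\mathcal H$ is a scalar $c\ge0$. Since $P$ takes values in $\Gamma$,
$$
P(\xi,0)=\big(c\,\xi,\ c\,\overline{W_\xi u}\big)\qquad(\xi\in\mathcal H).
$$
If $c=0$, then $\Gamma\perp\mathcal H\oplus0$, so $\|W_\xi u\|_{L^2}=\infty$ for every $\xi\ne0$. If $c>0$, then for every unit vector $\xi$,
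$$
c=\langle P(\xi,0),(\xi,0)\rangle=\|P(\xi,0)\|^2=c^2\big(1+\|W_\xi u\|_{L^2}^2\big).
$$
In both cases the norm is independent of $\xi$.

**Construction of $C$ and $U_\xi$.** Fix a unit vector $e$, and consider the closed operator $W_e$ with domain $\{u:W_eu\in L^2\}$. This domain is nonzero, by square integrability and the first step. It is $\sigma$-invariant, because $(W_e\sigma(y)u)(x)=(W_eu)(y^{-1}x)$ and left translations only rescale $dx$. By irreducibility it is dense. Also, $W_e$ is injective, since $W_eu$ is continuous and $\sigma(G)e$ spans a dense subspace.

Put $C=|W_e|$. By the first step, $C$ has the stated domain and norm property for every unit vector $\xi$, and this property determines it. Being injective and self-adjoint, $C$ has dense range. So for each $\xi\in\mathcal H$, the map $Cu\mapsto W_\xi u$ extends to a bounded operator $U_\xi:\mathcal H\to L^2$ with $U_\xi^*U_\xi=\|\xi\|^2I$. The map $\xi\mapsto U_\xi$ is conjugate-linear, so polarization gives $U_\xi^*U_\eta=\langle\xi,\eta\rangle I$. ∎

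## 4. Comparison with the previous proof

The proofs in [1, 8, 10] take the Duflo–Moore theorem as given, so their counterpart here is Section 2 alone.

| Ingredient | Schroth [10], following [1] | Here |
|---|---|---|
| Orthogonality relations | quoted | proved |
| Commutation relation between $\mathcal D$ and $\sigma(x)$ | quoted | not needed |
| Substitution $x\mapsto x^{-1}$ with the modular function | used | not needed |
| Singular value expansion of $S$ | used | not needed |
| Special case $\xi,\eta\in\operatorname{dom}\mathcal D$, then approximation of $\xi,\eta$ | used | not needed |
| Singular value expansion of $T$ | used | used |

The four omitted ingredients are replaced by one trace computation on a compact set, which is then allowed to grow. The only domain question is settled by the equation $R_\xi^*=CU_\xi^*1_K$. The norm bound and the integral formula come from two choices of $f$ in the same identity.

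Section 2 never uses the group law, so it shows that the operator theorem follows from the factorization (1) alone. For example, the whole proof covers strongly continuous projective representations, such as the time-frequency shifts. If $\sigma(x)\sigma(y)=m(x,y)\sigma(xy)$, replace $F(\,\cdot\,y)$ by $m(\,\cdot\,,y)F(\,\cdot\,y)$ in Section 3, and read the left translation formula there in absolute value.

## 5. Why the termwise proof fails

Step 2 of the proof of [8, Theorem 4.2] takes a singular value decomposition $S=\sum_k s_k\,\psi_k\otimes\phi_k$ and writes
$$
T\star\mathcal DS\mathcal D=\sum_ks_k\;T\star(\mathcal D\psi_k\otimes\mathcal D\phi_k).
$$
Under the hypotheses of the theorem, every term on the right can be undefined.

**Example 3.** *For the affine group there are nonzero $S,A\in\mathcal S^1$ satisfying (2) such that no eigenvector of $SS^*$ with nonzero eigenvalue lies in $\operatorname{dom}\mathcal D$.*

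*Proof.* Here $\mathcal H=L^2(\mathbb R_+,dr/r)$ and $\mathcal D$ is multiplication by $\sqrt r$; see [1]. For $n\in\mathbb Z$, choose a unit vector $h_n$ vanishing outside $\{4^n\le\sqrt r<4^{n+1}\}$. These sets are disjoint, and $4^n\le\|\mathcal Dh_n\|\le4^{n+1}$. Put
$$
S=\sum_{n\ge1}2^{-n}(h_0+h_n)\otimes h_{-n},\qquad 
A=\sum_{n\ge1}2^{-n}\,\mathcal D(h_0+h_n)\otimes\mathcal Dh_{-n}.
$$
Both series converge in trace norm, the second because $\|\mathcal D(h_0+h_n)\|\,\|\mathcal Dh_{-n}\|\le20$. Identity (2) holds term by term. Moreover,
$$
SS^*=\sum_{n\ge1}4^{-n}(h_0+h_n)\otimes(h_0+h_n).
$$
Suppose $SS^*\psi=\lambda\psi$ with $\lambda>0$ and $\psi\ne0$. Then $\psi=\sum_{n\ge0}c_nh_n$, and comparing coefficients gives
$$
\lambda c_n=4^{-n}(c_0+c_n)\quad(n\ge1),\qquad c_0=\sum_{n\ge1}c_n .
$$
If $c_0=0$, the first equation allows at most one nonzero $c_n$, and the second then forces $\psi=0$. So $c_0\ne0$, and $4^nc_n\to c_0/\lambda\neq0$. Consequently
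$$
\int_0^\infty r\,|\psi(r)|^2\,\frac{dr}{r}\ \ge\ \sum_{n\ge0}|4^nc_n|^2=\infty,
$$
and $\psi\notin\operatorname{dom}\mathcal D$. ∎
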